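\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}_d}
\newcommand{\CB}{\mathfrak{C}\mathfrak{B}_d}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}_d}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A two-sided von Neumann inequality]{A two-sided von Neumann inequality for row contractive matrix tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
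We determine, for every holomorphic function $f$ on the unit ball of $\C^d$ and every $n$, the supremum of $\|f(T)\|$ over all commuting strict row contractions $T$ of size $n\times n$, up to constants depending only on $d$. It is comparable to the $n$-point multiplier norm of $f$ on the Drury--Arveson space, and to an explicit expression in $\|f\|_\infty$ and the values of one derivative of $f$ at $n$ points. Consequently, passing from size $n$ to size $m\ge n$ costs a factor of order at most $(m/n)^{(d-1)/(2d)}$, which is optimal for all $m$ and $n$. Hartz, Richter and Shalit asked whether the supremum is always equal to the $n$-point norm. We show that this happens precisely when all Gorenstein subschemes of $\C^d$ of length at most $n$ are smoothable. In particular, the answer is yes if $d\le3$ or $n\le13$, and no if $d\ge6$ and $n\ge14$.
\end{abstract}

\maketitle

\section{Introduction}

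Let $\CB(n)$ be the set of tuples $T=(T_1,\ldots,T_d)$ of commuting $n\times n$ matrices that are strict row contractions, that is, $\|\sum_i T_iT_i^*\|<1$. For a holomorphic function $f$ on the unit ball $\B\subset\C^d$, scalar or matrix valued, put
\[
 \|f\|_{\mat,n}=\sup\{\|f(T)\|:T\in\CB(n)\}.
\]
For $n=1$ this is the supremum norm. As $n\to\infty$, it increases to the multiplier norm of $f$ on the Drury--Arveson space $H^2_d$. If $d=1$, the two agree by von Neumann's inequality, so we assume throughout that $d\ge2$. Our aim is to describe the norms in between.

Hartz, Richter and Shalit \cite{HRS} proved that $\|f\|_{\mat,n}\le C_{d,n}\|f\|_\infty$. For fixed $d$, their upper bound for $C_{d,n}$ is exponential in $n$, while their lower bound is a power of $n$. They also considered the $n$-point multiplier norm of \cite{AHMR22},
\[
 \|f\|_{\pt,n}=\sup\big\{\|f|_F\|_{\Mult(H^2_d|_F)}:F\subset\B,\ |F|\le n\big\},
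\]
which is computed from Pick matrices of size $n$. They showed that it is the supremum of $\|f(T)\|$ over the jointly diagonalizable $T\in\CB(n)$, and they asked in \cite[Section 3]{HRS} whether $\|f\|_{\pt,n}=\|f\|_{\mat,n}$. The obstacle is that commuting matrices need not be limits of diagonalizable commuting matrices of the same size \cite{Gur,HO}.

Our main theorem evaluates both norms. Let $R=\sum_i z_i\partial/\partial z_i$, let $\delta(z)=1-|z|^2$, and fix an integer $N\ge d/2$. Call $F\subset\B$ \emph{separated} if distinct points of $F$ have pseudohyperbolic distance at least $1/2$. Define
\[
 \Gamma_F(f)=\left[\frac{\delta(v)^{N+\frac12}\,R^Nf(v)\,R^Nf(w)^*\,\delta(w)^{N+\frac12}}{1-\ip vw}\right]_{v,w\in F},
 \qquad
 \Phi_n(f)=\sup_F\|\Gamma_F(f)\|^{1/2},
\]
where the supremum is over all separated sets with at most $n$ points.

\begin{thm}\label{thm:main}
There are constants $c,C>0$, depending only on $d$ and $N$, such that for all $n,r\in\mathbb N$ and all holomorphic $f:\B\to M_r$,
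\[
 c\,\big(\|f\|_\infty+\Phi_n(f)\big)\le\|f\|_{\pt,n}\le\|f\|_{\mat,n}\le C\,\big(\|f\|_\infty+\Phi_n(f)\big).
\]
\end{thm}

Thus we have a von Neumann inequality that is sharp, up to a fixed factor, for each individual function at each matrix size. The number $\Phi_n(f)^2$ is the largest Carleson constant of a measure built from $R^Nf$ on $n$ separated points. Letting $n\to\infty$ gives a discrete form of the description of multipliers due to Ortega and F\`abrega \cite{OF}; see also \cite{AHMR19}. The formula also allows us to compare any two sizes.

\begin{thm}\label{thm:relative}
There is a constant $C_d$ such that for all $m\ge n\ge1$ and all matrix valued holomorphic functions $f$ on $\B$,
\[
 \|f\|_{\mat,m}\le C_d\Big(\frac mn\Big)^{\frac{d-1}{2d}}\|f\|_{\pt,n}.
\]
For every pair $m\ge n$, some scalar polynomial attains this bound up to a factor depending only on $d$.
\end{thm}

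The case $n=1$ is the inequality of \cite{HRS} with the optimal order of growth in the matrix size. The case $m=n$ says that their question has a positive answer up to a constant. The exact answer is decided by the Hilbert scheme of points; the terminology is explained in Section \ref{sec:equality}.

\begin{thm}\label{thm:equality}
For given $d$ and $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\|f\|_{\mat,n}=\|f\|_{\pt,n}$ for every holomorphic $f:\B\to\C$.
\item[(ii)] $\|p\|_{\mat,n}=\|p\|_{\pt,n}$ for every $p\in\C[z_1,\ldots,z_d]$.
\item[(iii)] Every Gorenstein ideal of codimension at most $n$ in $\C[z_1,\ldots,z_d]$ is smoothable.
\end{enumerate}
\end{thm}

Condition (iii) has been studied extensively; the following results are collected in the introduction of \cite{CJN}. It holds for $d\le3$, as a consequence of the Buchsbaum--Eisenbud structure theorem. By \cite{CJN}, it holds for $n\le13$, and for $n=14$ and $d\le5$. It fails for $d\ge6$ and $n\ge14$ \cite{IE}, for $d=5$ and $n\ge42$, and for $d=4$ and $n\ge140$ \cite[Section 6]{BB}. Hence the two norms agree for all $n$ if and only if $d\le3$, and they agree for all $d$ if and only if $n\le13$. The finitely many pairs not covered by this list all have $d\in\{4,5\}$, and we do not decide them here. Notice that equality holds for $d=3$ although the diagonalizable triples are not dense for $n\ge32$ \cite{Gur}.

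Apart from \cite{HRS}, the closest earlier results are those of Piekarz \cite{Pie}, who estimated $C_{d,3}$, and of Kiri \cite{Kiri}, who extended the exponential bound to products of row and column balls. If the size is unrestricted, it is known that von Neumann type inequalities can be tested on diagonalizable tuples \cite{AMY} or on nilpotent ones \cite{Knese}.

Section \ref{sec:carleson} contains the lower bound in Theorem \ref{thm:main} and a geometric estimate for the growth of $\Phi_n$. In Section \ref{sec:vN} we show that the dilation of an $n\times n$ tuple is concentrated on a part of the ball whose invariant volume is $O(n)$, and we deduce Theorems \ref{thm:main} and \ref{thm:relative}. Section \ref{sec:appl} gives applications to dilations and representations. Theorem \ref{thm:equality} is proved in Section \ref{sec:equality}. Finally, Section \ref{sec:dimension} shows that $C_d$ must grow at least exponentially in $d$, even for $m=n$.

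\section{Preliminaries on function spaces and dilations}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$, $N$ and auxiliary exponents that are eventually fixed in terms of $d$ and $N$. Functions may take values in finite dimensional Hilbert spaces, and constants never depend on the dimension of these spaces. We set $\gamma=(d-1)/(2d)$. The standard facts about the ball used below can be found in \cite{Rudin,Zhu}.

For $a>0$, let $\cD_a$ be the space with reproducing kernel $(1-\ip zw)^{-a}$ and norm $\|\cdot\|_a$. Thus $\cD_1=H^2_d$, whose kernel functions we denote by $k_w$. If $h=\sum_j h_j$ is the homogeneous expansion and $(a)_j=a(a+1)\cdots(a+j-1)$, then
\begin{equation}\label{eq:norms}
 \|h\|_a^2=\sum_j\frac{j!}{(a)_j}\|h_j\|_1^2,\qquad \frac{(a)_j}{j!}\asymp(j+1)^{a-1}.
\end{equation}
In particular, $\|\cdot\|_a$ decreases with $a$, and $R^p:\cD_a\to\cD_{a+2p}$ is bounded. By the Schur product theorem, a contractive multiplier of $H^2_d$ is a contractive multiplier of $\cD_a$ for all $a\ge1$. Let $d\tau=\delta^{-d-1}dV$ be the invariant measure. For $a>d$ and separated $F$,
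\begin{equation}\label{eq:bergman}
 \|h\|_a^2=c_a\int_{\B}\|h\|^2\delta^a\,d\tau,\qquad
 \sum_{w\in F}\delta(w)^a\|h(w)\|^2\lesssim\|h\|_a^2.
\end{equation}

Let $\varrho$ be the pseudohyperbolic metric and let $B(z)=\{w:\varrho(w,z)\le1/2\}$. On $B(z)$ we have $\delta\asymp\delta(z)$. Cauchy's estimate for $\zeta\mapsto h(e^\zeta z)$ on a disc of radius comparable to $\delta(z)$ gives
\begin{equation}\label{eq:cauchy}
 \delta(z)^p\|R^ph(z)\|\lesssim\max_{B(z)}\|h\|.
\end{equation}
We will also use the following form of the product rule:
\begin{equation}\label{eq:product}
 (R^lg)\,h=\sum_{p=0}^l(-1)^p\binom lp R^{l-p}(g\,R^ph).
\end{equation}

Each of $\|\cdot\|_\infty$, $\|\cdot\|_{\pt,n}$, $\|\cdot\|_{\mat,n}$ and $\Phi_n$ is rotation invariant and is a supremum of seminorms that are continuous for locally uniform convergence. Write $f_t(z)=f(tz)$, which is a Poisson average of rotations of $f$. It follows that each of the four quantities, evaluated at $f_t$, increases to its value at $f$ as $t\nearrow1$. So when comparing them \emph{we may assume that $f$ is holomorphic near the closed ball.}

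Let $S=(S_1,\ldots,S_d)$ be the tuple of multiplication by the coordinates on $H^2_d$. For $T\in\CB(n)$ put
\[
 \Delta=\Big(I-\sum_iT_iT_i^*\Big)^{1/2},\qquad A(w)=I-\sum_iw_iT_i^*,\qquad (Vx)(w)=\Delta A(w)^{-1}x.
\]
By the dilation theorem of \cite{Drury,MV,Arv}, $V:\C^n\to H^2_d\otimes\C^n$ is an isometry and $VT_i^*=(S_i^*\otimes I)V$. Hence
\begin{equation}\label{eq:dilation}
 \ip{f(T)x}{y}=\ip{f\,Vx}{Vy}_1\qquad(x,y\in\C^r\otimes\C^n),
\end{equation}
where identity tensor factors are suppressed. The isometry $V$ maps joint eigenvectors of $T^*$ to vectors of the form $k_w\otimes e$. So $\|f(T)\|\le\|f\|_{\pt,n}$ if $T$ is diagonalizable.

Conversely, let $K\subset H^2_d$ be an $S^*$-invariant subspace of dimension at most $n$, and let $S^K$ be the compression of $S$ to $K$. Since $tS^K$ is a strict row contraction for $t<1$, every multiplier $f$ satisfies
\begin{equation}\label{eq:compress}
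 \|M_f^*|_K\|=\lim_{t\to1}\|f(tS^K)\|\le\|f\|_{\mat,n}.
\end{equation}
Taking for $K$ a span of kernel functions, we see that $\|f\|_{\pt,n}\le\|f\|_{\mat,n}$, and that $\|f\|_{\pt,n}$ is the supremum of $\|f(T)\|$ over diagonalizable $T\in\CB(n)$, also for matrix valued $f$.

\section{Carleson conditions on \texorpdfstring{$n$}{n} points}\label{sec:carleson}

The matrix $\Gamma_F(f)$ is $LL^*$ for the operator $Lh=(\delta(w)^{N+1/2}R^Nf(w)h(w))_{w\in F}$ on $H^2_d\otimes\C^r$. Therefore $\|\Gamma_F(f)\|$ is the best constant for $a=1$ in the inequality
\begin{equation}\label{eq:carleson}
 \sum_{w\in F}\delta(w)^{2N+a}\|R^Nf(w)h(w)\|^2\le\|\Gamma_F(f)\|\,\|h\|_a^2.
\end{equation}
In particular, $\|\Gamma_F(f)\|$ is subadditive in $F$. The inequality also holds for every $a>1$. Indeed, replacing $1$ with $a$ multiplies $\Gamma_F(f)$ entrywise by a positive matrix with unit diagonal, namely the normalized Gram matrix of $\cD_{a-1}$ on $F$.

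\begin{lem}\label{lem:lower}
We have $\Phi_n(f)\lesssim\|f\|_{\pt,n}$.
\end{lem}

\begin{proof}
If $n\le N$, then $\Phi_n(f)^2\le N\Phi_1(f)^2\lesssim\|f\|_\infty^2$ by \eqref{eq:cauchy}. Otherwise, let $m=\lfloor n/(N+1)\rfloor$. By subadditivity, it suffices to estimate $\Gamma_F(f)$ for separated $F$ with $|F|\le m$. Assume that $\|f\|_{\pt,n}\le1$.

For $\varepsilon>0$, the complete Pick property of $H^2_d$ \cite[Chapter 8]{AM} yields a contractive multiplier that agrees with $f$ at the points $e^{-j\varepsilon}w$, where $w\in F$ and $0\le j\le N$. Letting $\varepsilon\to0$ along a subsequence, we obtain a contractive multiplier $g$ with $R^Ng=R^Nf$ on $F$. If $h\in H^2_d\otimes\C^r$, then $\|gR^ph\|_{1+2p}\lesssim\|h\|_1$ for $0\le p\le N$. So \eqref{eq:product} gives $\|(R^Ng)h\|_{1+2N}\lesssim\|h\|_1$. Since $1+2N>d$, it follows from \eqref{eq:bergman} that $\|\Gamma_F(f)\|=\|\Gamma_F(g)\|\lesssim1$.
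\end{proof}

Subadditivity gives $\Phi_m(f)\lesssim(m/n)^{1/2}\Phi_n(f)$ for $m\ge n$. The proof of Theorem \ref{thm:main} needs an exponent smaller than $1/2$, and the next lemma provides the best one.

\begin{lem}\label{lem:growth}
Let $m\ge n$, let $F$ be separated with $|F|\le m$, and let $B_w\in M_r$ for $w\in F$. Put $\Gamma=[B_vB_w^*/(1-\ip vw)]_{v,w\in F}$. If every principal submatrix of $\Gamma$ indexed by at most $n$ points has norm at most $1$, then $\|\Gamma\|\lesssim(m/n)^{2\gamma}$. Consequently,
\[
 \Phi_m(f)\lesssim(m/n)^\gamma\,\Phi_n(f).
\]
\end{lem}

\begin{proof}
We may assume that $|F|>n$. Put $M=m/n$ and $\omega(v,w)=|1-\ip vw|^{1/2}$. The function $\omega$ satisfies the triangle inequality on the closed ball, and $\omega$-balls of radius $t\le\sqrt2$ in the sphere have measure comparable to $t^{2d}$ \cite[5.1.2, 5.1.4]{Rudin}. Moreover, $|v-w|\le\sqrt2\,\omega(v,w)$ and $\delta(w)\le2\omega(v,w)^2$.

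\emph{Step 1: a partition of $F$.}
For $w\in F$, let $s(w)$ be the $(n+1)$-st smallest of the numbers $\omega(v,w)$, $v\in F$. Then $|s(v)-s(w)|\le\omega(v,w)$ and $\delta(w)\le2s(w)^2$. For each $\sigma\in2^{\mathbb Z}$, let $F^\sigma=\{w\in F:\sigma\le s(w)<2\sigma\}$. Choose a maximal subset of $F^\sigma$ whose distinct points satisfy $\omega\ge\sigma$, and call its elements centers of scale $\sigma$. Attach each remaining point of $F^\sigma$ to a center of scale $\sigma$ at distance less than $\sigma$.

This partitions $F$ into cells $F_\ell$ with centers $w_\ell$ and scales $\sigma_\ell$. We have $|F_\ell|\le n+1$, and $\omega(v,w_\ell)<3\sigma_\ell$ for all $v\in F_\ell$, including $v=w_\ell$. We claim that for $z\in\B$ and $\lambda\ge\sigma$,
\begin{equation}\label{eq:count}
 \#\{\ell:\sigma_\ell=\sigma,\ \omega(w_\ell,z)\le\lambda\}\lesssim\min\big(M,(\lambda/\sigma)^{2d}\big).
\end{equation}
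The centers in question satisfy $\delta<8\sigma^2$, so they all lie within distance $5\lambda$ of one point $\zeta$ of the sphere. For those with $\delta<\sigma^2/16$, the radial projections to the sphere have mutual distances at least $\sigma/2$. So there are $\lesssim(\lambda/\sigma)^{2d}$ of them. For the others, the open pseudohyperbolic balls of radius $1/4$ around them are disjoint. These balls lie in a region $\{\delta\asymp\sigma^2,\ \omega(\cdot,\zeta)\lesssim\lambda\}$, whose $\tau$-measure is $\lesssim(\lambda/\sigma)^{2d}$. This proves the second bound in \eqref{eq:count}. In particular, each point of $F$ is within $2\sigma$ of boundedly many centers of scale $\sigma$. Each such center has more than $n$ points of $F$ within distance $2\sigma$, and the bound $M$ follows by double counting.

\emph{Step 2: estimates for the blocks.}
Let $\Gamma_{\ell\ell'}$ be the block of $\Gamma$ indexed by $F_\ell\times F_{\ell'}$. Since $\Gamma\ge0$, we have $\|\Gamma_{\ell\ell}\|\le2$, and hence $\|\Gamma_{\ell\ell'}\|\le2$. We will show that
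\begin{equation}\label{eq:block}
 \|\Gamma_{\ell\ell'}\|\lesssim\frac{\sigma_\ell\sigma_{\ell'}}{\lambda^2},\qquad
 \lambda=\lambda_{\ell\ell'}=\max\big(\sigma_\ell,\sigma_{\ell'},\omega(w_\ell,w_{\ell'})\big).
\end{equation}
Recall that entrywise multiplication by $[\ip{x_a}{y_b}]$ has norm at most $\max\|x_a\|\max\|y_b\|$ on block matrices. For $a,b\in F_\ell$ and $w=w_\ell$,
\[
 1-\ip ab=(1-\ip aw)+(1-\ip wb)-\delta(w)-\ip{a-w}{b-w}.
\]
So multiplication by $[1-\ip ab]$ has norm $\lesssim\sigma_\ell^2$. Applying it to $\Gamma_{\ell\ell}$, we see that the column $(B_a)_{a\in F_\ell}$ has norm $\lesssim\sigma_\ell$. Therefore
\begin{equation}\label{eq:columns}
 \big\|[B_aB_b^*]_{a\in F_\ell,\,b\in F_{\ell'}}\big\|\lesssim\sigma_\ell\sigma_{\ell'}.
\end{equation}

In proving \eqref{eq:block}, we may assume by symmetry that $\sigma_{\ell'}\le\sigma_\ell$. We may also assume that $\lambda\ge240\sigma_{\ell'}$, since otherwise the bound $2$ suffices. Put $w'=w_{\ell'}$ and let $a\in F_\ell$. If $\omega(w_\ell,w')\ge6\sigma_\ell$, then $\omega(a,w')\ge\lambda/2$. If not, then $\lambda\le6\sigma_\ell$, and $\omega(a,w')\ge s(a)-s(w')\ge\sigma_\ell-2\sigma_{\ell'}\ge\lambda/12$. In both cases, $\omega(a,w')\ge\lambda/12\ge20\sigma_{\ell'}$. For $b\in F_{\ell'}$, write
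\[
 \frac1{1-\ip ab}=\frac1{1-\ip a{w'}}\sum_{j\ge0}\psi(a,b)^j,\qquad
 \psi(a,b)=\frac{\ip{a-w'}{b-w'}+\ip{w'}{b-w'}}{1-\ip a{w'}}.
\]
Here $|a-w'|\le\sqrt2\,\omega(a,w')$, $|b-w'|\le3\sqrt2\,\sigma_{\ell'}$ and $|\ip{w'}{b-w'}|\le18\sigma_{\ell'}^2$. So multiplication by $[\psi(a,b)]$ has norm at most $6/20+18/400<1/2$. Hence multiplication by $[(1-\ip ab)^{-1}]$ has norm $\lesssim\lambda^{-2}$, and \eqref{eq:block} follows from \eqref{eq:columns}.

\emph{Step 3: summation.}
For integers $p,q\ge0$, keep only the blocks with $2^p\le\lambda_{\ell\ell'}/\sigma_\ell<2^{p+1}$ and $2^q\le\lambda_{\ell\ell'}/\sigma_{\ell'}<2^{q+1}$. These have norm $\lesssim2^{-p-q}$ and satisfy $\sigma_{\ell'}=2^{p-q}\sigma_\ell$. By \eqref{eq:count}, each row contains $\lesssim\min(M,4^{dq})$ of them, and each column contains $\lesssim\min(M,4^{dp})$. Applying Schur's test for each pair $(p,q)$ and summing, we obtain
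\[
 \|\Gamma\|\lesssim\Big(\sum_{p\ge0}2^{-p}\min(M^{1/2},2^{dp})\Big)^2\lesssim M^{1-1/d},
\]
where the last step uses $d\ge2$.
\end{proof}

\section{von Neumann's inequality from both sides}\label{sec:vN}

The size of the matrices enters the proof only through the following lemma. It plays the role of the Bernstein inequalities for rational functions that come from Peller's theorem on Hankel operators of Schatten class; see \cite[Chapter 6]{Peller}. As in that setting, a bound on the rank turns an operator estimate into a trace estimate.

\begin{lem}\label{lem:concentration}
Let $T\in\CB(n)$ and let $Z(w)=\delta(w)^{2d-1/2}\Delta A(w)^{-2d}$. There is a partition of $\B$ into Borel sets $E_0,E_1,\ldots$ such that
\[
 \tau(E_j)\lesssim2^jn\qquad\text{and}\qquad\int_{E_j}Z^*Z\,d\tau\lesssim2^{-j}I.
\]
\end{lem}

\begin{proof}
The positive map $\Theta(X)=\sum_iT_iXT_i^*$ on $M_n$ has norm less than $1$. For $Q\in M_n$ and $x\in\C^n$, the multinomial theorem shows that the polynomial $Q(\sum_iw_iT_i^*)^jx$ has squared norm $\ip{\Theta^j(Q^*Q)x}{x}$ in $H^2_d\otimes\C^n$. Let $a>0$ and $2s-a>d$. Expanding $A(w)^{-s}$ in a binomial series and using \eqref{eq:norms} and \eqref{eq:bergman}, we get
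\begin{equation}\label{eq:square}
\begin{split}
 \int_{\B}\delta^{2s-a}\|QA^{-s}x\|^2d\tau
 &\asymp\sum_j\frac{(s)_j^2}{j!\,(2s-a)_j}\ip{\Theta^j(Q^*Q)x}{x}\\
 &\asymp\ip{(\mathrm{id}-\Theta)^{-a}(Q^*Q)x}{x}.
\end{split}
\end{equation}
Since $(\mathrm{id}-\Theta)^{-1}(\Delta^2)=I$, the case $s=2d$, $a=1$ gives $\int Z^*Z\,d\tau\lesssim I$.

Let $P=(\mathrm{id}-\Theta)^{-1/2}(\Delta^2)$. Then $P\ge\Delta^2$, so $P$ is invertible, and $(\mathrm{id}-\Theta)^{-1/2}(P)=I$. Factor $Z=XY$, where
\[
 X=\delta^{d-1/4}\Delta A^{-d}P^{-1/2},\qquad Y=\delta^{d-1/4}P^{1/2}A^{-d}.
\]
By \eqref{eq:square} with $s=d$ and $a=1/2$, we have $\int X^*X\,d\tau\lesssim I$ and $\int Y^*Y\,d\tau\lesssim I$. Taking the trace in the first inequality gives $\int\|X\|^2d\tau\lesssim n$.

Now let $E_0=\{\|X\|^2>1\}$ and $E_j=\{2^{-j}<\|X\|^2\le2^{1-j}\}$ for $j\ge1$. These sets cover $\B$, as $X(w)$ is invertible. The bound on $\tau(E_j)$ is Chebyshev's inequality. On $E_j$ with $j\ge1$, we have $Z^*Z\le2^{1-j}Y^*Y$, which gives the second bound.
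\end{proof}

Next, we pass from separated sets with $m$ points to arbitrary sets of measure $m$.

\begin{lem}\label{lem:sets}
Let $u\ge0$ be continuous on $\B$, and suppose that $\sum_{w\in F}u(w)\le1$ for every separated $F$ with $|F|\le m$. If $\tau(E)\le m$, then $\int_E\max_{B(z)}u\,d\tau(z)\lesssim1$.
\end{lem}

\begin{proof}
Let $\{z_i\}$ be a maximal separated set, and partition $\B$ into Borel sets $Q_i\subset B(z_i)$. Let $w_i$ maximize $u$ on the ball $\{\varrho(\cdot,z_i)\le4/5\}$, which contains $B(z)$ for every $z\in Q_i$. For each $i$, only boundedly many $j$ satisfy $\varrho(w_i,w_j)<1/2$. So the family $(w_i)$ splits into a bounded number of separated families, and any $m$ of the numbers $u(w_i)$ have sum $\lesssim1$. The integral is at most $\sum_i\tau(E\cap Q_i)u(w_i)$. The weights in this sum are uniformly bounded and add up to at most $m$, so the result follows.
\end{proof}

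\begin{lem}\label{lem:local}
If $i+j\le2N$ and $\tau(E)\le m$, then for every vector valued $h$ in $H^2_d$,
\[
 \int_E\delta^{4N+1}\|R^jf\,R^ih\|^2\,d\tau\lesssim\big(\|f\|_\infty+\Phi_m(f)\big)^2\|h\|_1^2.
\]
\end{lem}

\begin{proof}
Suppose first that $j\le N$. Then $a=4N+1-2j$ satisfies $a>d$ and $a\ge1+2i$. By \eqref{eq:cauchy} and \eqref{eq:bergman}, the integral is $\lesssim\|f\|_\infty^2\|R^ih\|_a^2\lesssim\|f\|_\infty^2\|h\|_1^2$.

Now let $j=N+l$ with $l>0$. By \eqref{eq:product}, $R^jf\,R^ih$ is a linear combination of the functions $R^{l-p}(R^Nf\,R^{i+p}h)$ with $0\le p\le l$. Since $l+i\le N$, it follows from \eqref{eq:cauchy} that the integrand at $z$ is $\lesssim\sum_p\max_{B(z)}u_p$, where
\[
 u_p=\delta^{2N+1+2(i+p)}\|R^Nf\,R^{i+p}h\|^2.
\]
Let $F$ be separated with $|F|\le m$. By \eqref{eq:carleson} with $a=1+2(i+p)$, we have $\sum_{w\in F}u_p(w)\lesssim\Phi_m(f)^2\|h\|_1^2$. Lemma \ref{lem:sets} finishes the proof.
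\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality follows from Lemma \ref{lem:lower} and $\|f\|_\infty=\|f\|_{\pt,1}$. The second was observed after \eqref{eq:compress}. For the third, let $T\in\CB(n)$, let $x,y\in\C^r\otimes\C^n$ be unit vectors, and put $h=Vx$. Let $b=2d+2N$ and
\[
 D=\prod_{i=0}^{2N-1}\Big(1+\frac R{2d+i}\Big).
\]
This operator multiplies the homogeneous part of degree $j$ by $(b)_j/(2d)_j$. The part of degree $j$ of $\Delta A^{-2d}y$ is $(2d)_j/j!$ times that of $Vy$. Hence \eqref{eq:dilation}, \eqref{eq:norms} and \eqref{eq:bergman} give
\[
 \ip{f(T)x}{y}=\ip{D(fh)}{\Delta A^{-2d}y}_b
 =c_b\int_{\B}\big\langle\delta^{2N+1/2}D(fh),Zy\big\rangle\,d\tau.
\]
The function $D(fh)$ is a fixed linear combination of products $R^jf\,R^ih$ with $i+j\le2N$. We split the integral along the sets $E_j$ of Lemma \ref{lem:concentration}, and we choose an integer $C_0\ge1$, depending only on $d$, with $\tau(E_j)\le C_02^jn$. The Cauchy--Schwarz inequality and Lemmas \ref{lem:local} and \ref{lem:growth} yield
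\[
 |\ip{f(T)x}{y}|\lesssim\sum_{j\ge0}2^{-j/2}\big(\|f\|_\infty+\Phi_{C_02^jn}(f)\big)
 \lesssim\big(\|f\|_\infty+\Phi_n(f)\big)\sum_{j\ge0}2^{j(\gamma-1/2)}.
\]
The series converges because $\gamma<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Take $N=d$. By Theorem \ref{thm:main} and Lemma \ref{lem:growth},
\[
 \|f\|_{\mat,m}\lesssim\|f\|_\infty+\Phi_m(f)\lesssim(m/n)^\gamma\big(\|f\|_\infty+\Phi_n(f)\big)\lesssim(m/n)^\gamma\|f\|_{\pt,n}.
\]
For sharpness, let $k\ge0$ be the largest integer with $\binom{k+d}d\le m$. Ryll and Wojtaszczyk \cite{RW} constructed a homogeneous polynomial $p$ of degree $k$ with $\|p\|_\infty=1$ and $\|p\|_{L^2(\partial\B)}\gtrsim1$. We apply \eqref{eq:compress} to the space of polynomials of degree at most $k$. Since $M_p^*p=\|p\|_1^2$, this gives
\[
 \|p\|_{\mat,m}\ge\|p\|_1=\binom{k+d-1}{d-1}^{1/2}\|p\|_{L^2(\partial\B)}\gtrsim m^\gamma.
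\]
On the other hand, the inequality just proved, for the sizes $n$ and $1$, gives $\|p\|_{\pt,n}\lesssim n^\gamma$.
\end{proof}

\section{Applications to dilations and representations}\label{sec:appl}

The constants above do not depend on $r$, so they have a dilation theoretic meaning. Let $\mathcal X_n$ be the closure of the set of diagonalizable tuples in $\CB(n)$. For a polynomial $p$, define $\widehat p\in C(\mathcal X_n,M_n)$ by $\widehat p(X)=p(X)$. The next result shows that, although $\mathcal X_n$ may miss many commuting row contractions, it generates all of them by dilation and a uniformly bounded similarity.

\begin{cor}
Let $m\ge n$ and $T\in\CB(m)$. There are a unital completely positive map $\Psi:C(\mathcal X_n,M_n)\to M_m$ and an invertible $G\in M_m$ with $\|G\|\|G^{-1}\|\le C_d(m/n)^\gamma$ such that $Gp(T)G^{-1}=\Psi(\widehat p\,)$ for all polynomials $p$.
\end{cor}

\begin{proof}
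For matrix valued polynomials we have $\|\widehat p\,\|=\|p\|_{\pt,n}$. By Theorem \ref{thm:relative}, the unital homomorphism $\widehat p\mapsto p(T)$ has completely bounded norm at most $C_d(m/n)^\gamma$. Now apply Paulsen's similarity theorem and Arveson's extension theorem \cite[Theorem 9.1, Corollary 7.6]{Paulsen}.
\end{proof}

Let $\cP=\C[z_1,\ldots,z_d]$, and let $\cA$ be the closure of $\cP$ in $\Mult(H^2_d)$. The $n$-point norm also controls representations that are merely bounded.

\begin{cor}
Every bounded unital homomorphism $\pi:\cA\to M_n$ satisfies $\|\pi(f)\|\le C_d\|\pi\|\,\|f\|_{\pt,n}$ for all $f\in\cA$.
\end{cor}

\begin{proof}
The tuple $T=(\pi(z_i))$ has spectrum in the closed ball. Fix $t<1$ and $x\in\C^n$. Let $J=\{p\in\cP:p(tT)x=0\}$, and let $K=J^\perp\subset H^2_d$, so that $\dim K\le n$. By the commutant lifting theorem \cite{BTV} and \eqref{eq:compress}, there is a multiplier $g$ with $M_g^*|_K=M_f^*|_K$ and $\|M_g\|\le\|f\|_{\mat,n}$. Then $f-g$ lies in the closure of $J$ in $H^2_d$, and so $f(tT)x=g(tT)x=\pi(g_t)x$. Hence $\|\pi(f_t)\|\le\|\pi\|\,\|f\|_{\mat,n}$. Let $t\to1$ and apply Theorem \ref{thm:relative}.
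\end{proof}

\section{Equality and Gorenstein ideals}\label{sec:equality}

Call a commuting tuple of matrices \emph{smoothable} if it is a limit of jointly diagonalizable tuples of the same size. This property is preserved by limits, similarities, adjoints and polynomial maps. If $T'$ and $T''$ have disjoint joint spectra, then $T'\oplus T''$ is smoothable if and only if both summands are. For the nontrivial direction, choose a linear form that separates the two spectra, and restrict the approximating tuples to the ranges of the corresponding Riesz projections.

An ideal $J\subset\cP$ of finite codimension is \emph{smoothable} if the tuple of multiplication by $z_1,\ldots,z_d$ on $\cP/J$ is smoothable. Equivalently, $J$ lies in the closure of the reduced subschemes in the Hilbert scheme of points; see, e.g., \cite[Section 1.5]{GKS}. The ideal is \emph{Gorenstein} if there is a linear functional $\lambda$ on $\cP/J$ for which the form $(p,q)\mapsto\lambda(pq)$ is nondegenerate.

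The reason why only Gorenstein ideals matter is that a norm is attained on a single matrix coefficient. A similar reduction occurs in the study of secant varieties \cite{BB}.

\begin{lem}\label{lem:reduction}
Let $f$ be scalar valued and let $T\in\CB(n)$. There are a Gorenstein ideal $J$ of codimension $n'\le n$ and a compression $T'\in\CB(n')$ of $T$ such that $T'$ is similar to the multiplication tuple of $\cP/J$ and $\|f(T)\|\le\|f(T')\|$.
\end{lem}

\begin{proof}
If $f(T)=0$, we restrict $T$ to a joint eigenvector. Otherwise, choose unit vectors $x,y$ with $\|f(T)\|=|\ip{f(T)x}y|$, and let $\lambda(p)=\ip{p(T)x}y$. The ideal $J=\{p:\lambda(pq)=0\text{ for all }q\in\cP\}$ is Gorenstein by construction. Consider the invariant subspaces $\mathcal M=\{p(T)x:p\in\cP\}$ and $\mathcal N=\{p(T)x:p\in J\}$. Since $p(T)x=0$ implies $p\in J$, the modules $\mathcal M/\mathcal N$ and $\cP/J$ are isomorphic. Let $T'$ be the compression of $T$ to $\mathcal M\ominus\mathcal N$, and let $x',y'$ be the projections of $x,y$ onto this space. As $y\perp\mathcal N$, we have $\lambda(p)=\ip{p(T')x'}{y'}$ for all $p\in\cP$. The same identity then holds for $f$.
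\end{proof}

For the converse, we need a multiplier whose norm detects a prescribed nonsmoothable subspace. For $\xi\in H^2_d$, write $K(\xi)=\{p(S^*)\xi:p\in\cP\}$. We first arrange that $\xi$ is close to a quadratic form.

\begin{lem}\label{lem:normal}
Suppose that condition \textup{(iii)} of Theorem \ref{thm:equality} fails. Then there are a finite dimensional $S^*$-invariant subspace $\mathcal V\subset\cA$ containing $1$, a quadratic form $q\in\mathcal V$ of rank at least two with $\|q\|_1=1$, and vectors $\xi\in\mathcal V$ arbitrarily close to $q$ such that $\dim K(\xi)=n$ and $S^*|_{K(\xi)}$ is not smoothable.
\end{lem}

\begin{proof}
After passing to a local factor and translating, we have a nonsmoothable Gorenstein ideal $J$ of codimension $n_0\le n$ whose only zero is the origin. Let $\mathfrak m$ be the maximal ideal of $\cP/J$, and choose $a_1,\ldots,a_e\in\mathfrak m$ that form a basis of $\mathfrak m/\mathfrak m^2$, so $e\le d$. These elements generate $\cP/J$. Hence multiplication by $(a_1,\ldots,a_e,0,\ldots,0)$ is not smoothable either. In particular $e\ge2$, since every single matrix is a limit of diagonalizable ones. We replace $J$ with the ideal of polynomial relations of this new tuple.

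Now $K=J^\perp\subset H^2_d$ is an $n_0$-dimensional space of polynomials in $z_1,\ldots,z_e$ that contains $1,z_1,\ldots,z_e$. The tuple $S^*|_K$ is nilpotent and not smoothable. If $\xi_0\in K$ represents the functional $\lambda$, then nondegeneracy says that $K=K(\xi_0)$. So $K_0=\sum_iS_i^*K$ has codimension one in $K$, and by nilpotence every vector in $K\setminus K_0$ is cyclic. An affine polynomial generates a space of dimension at most $2<n_0$. Therefore $1,z_1,\ldots,z_e\in K_0$, and we may assume that $\xi_0$ has no constant or linear terms.

Let $\xi_1=\xi_0+\varepsilon z_1z_2$. The space $K_0+\C\xi_1$ is $S^*$-invariant. In a basis consisting of $\xi_1$ and a fixed basis of $K_0$, the matrices of $S^*$ depend continuously on $\varepsilon$. Cyclicity of $\xi_1$ and nonsmoothability are open conditions, so both hold for small $\varepsilon$. The quadratic part $q$ of $\xi_1$ has rank at least two for all but finitely many $\varepsilon$. Fix a suitable $\varepsilon$, and normalize so that $\|q\|_1=1$.

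Finally, choose distinct points $w_1,\ldots,w_{n-n_0}\in\B\setminus\{0\}$. Let $\mathcal V$ be the span of the $k_{w_j}$ and the polynomials of degree at most $\deg\xi_1$. For $t>0$ put
\[
 \xi(z)=t^{-2}\xi_1(tz)+t\sum_jk_{w_j}(z).
\]
Then $\xi\to q$ as $t\to0$. The tuple $S^*|_{K(\xi)}$ is similar to the direct sum of $tS^*|_{K(\xi_1)}$ and a diagonal tuple of size $n-n_0$, and the two summands have disjoint spectra. So it has size $n$ and is not smoothable.
\end{proof}

The factorization $\xi=fh$ in the next lemma is a perturbative instance of the factorization into subinner and free outer functions \cite{JM,AHMR23}. What we need in addition is the spectral gap.

\begin{lem}\label{lem:peak}
Let $q$ and $\mathcal V$ be as in Lemma \ref{lem:normal}. If $\xi\in\mathcal V$ is sufficiently close to $q$, there are $f\in\cA$ and $\kappa<1$ such that $M_fM_f^*\xi=\xi$ and $M_fM_f^*\le\kappa I$ on $\xi^\perp$.
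\end{lem}

\begin{proof}
We begin with $M_q$. For a linear form $\ell\ne0$, the product $q\ell$ is the symmetrization of $q\otimes\ell$ in the Fock space. This tensor is not symmetric, because $q$ is not a multiple of $\ell^2$. So there is $\beta<1$ with $\|q\ell\|_1\le\beta\|\ell\|_1$ for all $\ell$. An orthonormal basis of the cubic forms is a contractive row multiplier, since $(1-\ip zw^3)/(1-\ip zw)$ is a positive kernel. The row $[qz_1\ \cdots\ qz_d]$ is this row times a scalar matrix of norm at most $\beta$. If $u(0)=0$, then $u=\sum_iz_iS_i^*u$ and $\sum_i\|S_i^*u\|_1^2=\|u\|_1^2$, so $\|qu\|_1\le\beta\|u\|_1$. As $M_q^*M_q1=1$, it follows that $M_qM_q^*$ has the simple eigenvalue $1$, and that the rest of its spectrum lies in $[0,\beta^2]$.

The map $\Sigma(h)=M_h^*h$ sends $\mathcal V$ into the real vector space $\mathcal V_0=\{h\in\mathcal V:h(0)\in\mathbb R\}$, because $\Sigma(h)(0)=\|h\|_1^2$. The derivative of $\Sigma|_{\mathcal V_0}$ at $1$ is $u\mapsto u+u(0)$, which is invertible. Moreover, $\Sigma(q)=1=\Sigma(1)$. By the inverse function theorem, for $\xi$ near $q$ there is $h\in\mathcal V_0$ with $\Sigma(h)=\Sigma(\xi)$, and $h\to1$ as $\xi\to q$. All norms on $\mathcal V$ are equivalent. Hence $h$ is invertible in $\cA$, and $f=\xi/h$ tends to $q$ in multiplier norm.

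From $M_h^*M_f^*\xi=M_\xi^*\xi=M_h^*h$ we get $M_f^*\xi=h$, so $M_fM_f^*\xi=\xi$. Fix $\kappa\in(\beta^2,1)$. When $f$ is close to $q$, the spectral projection of $M_fM_f^*$ for $(\kappa,\infty)$ has rank one. Its range must then be $\C\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Assume (iii). The tuple $T'$ of Lemma \ref{lem:reduction} is then a limit of diagonalizable tuples, which eventually belong to $\CB(n')$. So $\|f(T)\|\le\|f(T')\|\le\|f\|_{\pt,n}$, and (i) holds. Clearly, (i) implies (ii).

Suppose that (iii) fails, and take $\xi$ and $f$ from Lemmas \ref{lem:normal} and \ref{lem:peak}. Normalize $\xi$ to be a unit vector. By \eqref{eq:compress} with $K=K(\xi)$, we have $\|f\|_{\mat,n}=\|M_f\|=1$. Assume that $\|f\|_{\pt,n}=1$ as well. Then there are unit vectors $\eta_j$, each in a span $K_j$ of at most $n$ kernel functions, with $\|M_f^*\eta_j\|_1\to1$. By the spectral gap, $\eta_j\to\xi$ after multiplication by unimodular scalars.

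Choose polynomials $p_1,\ldots,p_n$ such that the vectors $p_i(S^*)\xi$ form a basis of $K(\xi)$. For large $j$, the vectors $p_i(S^*)\eta_j$ are linearly independent, so they form a basis of $K_j$. In these bases, the diagonalizable tuples $S^*|_{K_j}$ converge to $S^*|_{K(\xi)}$. This is a contradiction, so $\|f\|_{\pt,n}<1$. Both norms are dominated by the multiplier norm, and therefore (ii) fails for every polynomial close enough to $f$.
\end{proof}

\begin{rem}
The implication from (iii) to (i) uses only that the norm condition on $T$ is open and stable under compression. So it also applies on the polydisc. For example, the supremum of $\|p(T)\|$ over all triples of commuting $n\times n$ contractions equals the supremum over the diagonalizable triples of the same size, for every $n$.
\end{rem}

When equality fails, the constant $1$ can still be achieved by allowing proportionally more points.

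\begin{prop}
For scalar valued $f$, we have $\|f\|_{\mat,n}\le\|f\|_{\pt,\,d!\,n}$.
\end{prop}

\begin{proof}
Let $T'$ and $J$ be as in Lemma \ref{lem:reduction}. At each zero of $J$, a minimal reduction of the localized ideal is a complete intersection whose codimension is the Hilbert--Samuel multiplicity. By Lech's inequality \cite{Lech}, this multiplicity is at most $d!$ times the local codimension of $J$. Complete intersections are smoothable; see \cite[Section 2]{CJN}. So $J$ contains a smoothable ideal $J'$ of codimension at most $d!\,n$ with the same zeros, all of which lie in $\B$.

Let $K=(J')^\perp$. Then $S^K$ is similar to the multiplication tuple of $\cP/J'$. Since $J'$ annihilates $T'$, the isometry $V$ associated with $T'$ takes values in $K\otimes\C^{n'}$. Hence $\|f(T')\|\le\|M_f^*|_K\|=\lim_{t\to1}\|f(tS^K)\|$, and each $tS^K$ is a smoothable strict row contraction.
\end{proof}

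\section{Dependence on the number of variables}\label{sec:dimension}

For fixed $n$, the constants $C_{d,n}$ are bounded in $d$ \cite{HRS}. In contrast, a comparison of the two norms that is uniform in $n$ cannot be uniform in $d$.

\begin{prop}
For all sufficiently large $d$, there are $n$ and a homogeneous polynomial $f$ such that $\|f\|_{\mat,n}\ge(5/4)^d\|f\|_{\pt,n}$.
\end{prop}

\begin{proof}
In this proof, implied constants are absolute. Let $\mathcal H\subset H^2_d$ be the space of forms of degree $k=2d$. Its dimension is $L=\frac13\binom{3d}d\gtrsim(27/4)^d/\sqrt d$. Let $n=2\binom{2d}d\le2\cdot4^d$. If $f\in\mathcal H$ is a unit vector, then $K(f)$ is contained in the span of the $S^{*\alpha}f$ with $|\alpha|<d$ and the polynomials of degree at most $d$. So $\dim K(f)\le n$, and $\|f\|_{\mat,n}\ge1$ by \eqref{eq:compress}.

Let $\mathcal W$ be the set of all $g=\sum_{j=1}^n\ip z{v_j}^k$ with $v_j\in\C^d$ and $\|g\|_1\le1$. Put $\mu(f)=\sup_{g\in\mathcal W}|\ip fg_1|$. If $\eta$ is a linear combination of $n$ kernel functions, then the part $(S^{*\alpha}\eta)_k$ of degree $k$ is a multiple of an element of $\mathcal W$. Hence
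\[
 \|M_f^*\eta\|_1^2=\sum_\alpha\binom{|\alpha|}\alpha|\ip{S^{*\alpha}\eta}f_1|^2
 \le\mu(f)^2\sum_\alpha\binom{|\alpha|}\alpha\|(S^{*\alpha}\eta)_k\|_1^2\le\mu(f)^2\|\eta\|_1^2,
\]
where we used that the terms with $|\alpha|=j$ in the last sum add up to $\|\eta_{j+k}\|_1^2$. Thus $\|f\|_{\pt,n}\le\mu(f)$.

The $2L$ real coordinates of $g$ in the orthonormal basis of normalized monomials are nonconstant polynomials of degree $k$ in $2nd$ real variables. Subtracting from each of them every number in $(2L)^{-1}\mathbb Z\cap[-1,1]$ gives at most $10L^2$ polynomials. By Warren's theorem \cite{Warren}, $s\ge u$ real polynomials of degree at most $k$ in $u$ variables have at most $(4eks/u)^u$ strict sign patterns. The elements of $\mathcal W$ with a strict sign pattern are dense in $\mathcal W$, and two with the same pattern differ in norm by at most $(2L)^{-1/2}$. So $\mathcal W$ has an $L^{-1/2}$-net $\mathcal W_0$ with $\log|\mathcal W_0|\lesssim nd^2$.

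For a uniformly distributed unit vector $f\in\mathcal H$ and fixed $g\in\mathcal W_0$, the probability that $|\ip fg_1|>t$ is at most $e^{-(L-1)t^2}$. A union bound yields a unit vector $f$ with $\mu(f)\lesssim d\sqrt{n/L}\lesssim d^{5/4}(16/27)^{d/2}$. Since $\sqrt{27/16}>5/4$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Amer. Math. Soc., 2002.

\bibitem{AMY} J. Agler, J. E. McCarthy and N. J. Young, \emph{On the representation of holomorphic functions on polyhedra}, Michigan Math. J. 62 (2013).

\bibitem{AHMR19} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Radially weighted Besov spaces and the Pick property}, arXiv:1807.00730.

\bibitem{AHMR22} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Multiplier tests and subhomogeneity of multiplier algebras}, Doc. Math. 27 (2022).

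\bibitem{AHMR23} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Free outer functions in complete Pick spaces}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. 181 (1998), 159--228.

\bibitem{BTV} J. A. Ball, T. T. Trent and V. Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl. 122 (2001), 89--138.

\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. 23 (2014), 63--90.

\bibitem{CJN} G. Casnati, J. Jelisiejew and R. Notari, \emph{Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory 9 (2015), 1525--1570.

\bibitem{Drury} S. W. Drury, \emph{A generalization of von Neumann's inequality to the complex ball}, Proc. Amer. Math. Soc. 68 (1978), 300--304.

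\bibitem{GKS} M. Ga\l\k{a}zka, H. Keneshlou and K. \v{S}ivic, \emph{Components of Hilbert schemes of low degree and smoothable algebras}, arXiv:2512.09428.

\bibitem{Gur} R. M. Guralnick, \emph{A note on commuting pairs of matrices}, Linear Multilinear Algebra 31 (1992), 71--75.

\bibitem{HRS} M. Hartz, S. Richter and O. M. Shalit, \emph{von Neumann's inequality for row contractive matrix tuples}, Math. Z. 301 (2022); arXiv:2109.08550.

\bibitem{HO} J. Holbrook and M. Omladi\v{c}, \emph{Approximating commuting operators}, Linear Algebra Appl. 327 (2001), 131--149.

\bibitem{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978), 145--188.

\bibitem{JM} M. T. Jury and R. T. W. Martin, \emph{Factorization in weak products of complete Pick spaces}, Bull. Lond. Math. Soc. 51 (2019), 223--229.

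\bibitem{Kiri} R. Kiri, \emph{Von Neumann type inequalities for NC operator balls}, arXiv:2610.20355.

\bibitem{Knese} G. Knese, \emph{Testing von Neumann inequalities with nilpotent matrices}, arXiv:2501.15671.

\bibitem{Lech} C. Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. 4 (1960), 63--86.

\bibitem{MV} V. M\"uller and F.-H. Vasilescu, \emph{Standard models for some commuting multioperators}, Proc. Amer. Math. Soc. 117 (1993), 979--989.

\bibitem{OF} J. M. Ortega and J. F\`abrega, \emph{Multipliers in Hardy--Sobolev spaces}, Integral Equations Operator Theory 55 (2006), 535--560.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Univ. Press, 2002.

\bibitem{Peller} V. V. Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Pie} D. Piekarz, \emph{The von Neumann inequality for $3\times3$ matrices in the unit Euclidean ball}, arXiv:2310.12908.

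\bibitem{Rudin} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex ball}, Trans. Amer. Math. Soc. 276 (1983), 107--116.

\bibitem{Warren} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{Zhu} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball}, Springer, 2005.

\end{thebibliography}

\end{document}
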